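\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand\CC{\mathcal C}
\newcommand\E{\mathcal E}
\newcommand\V{\mathcal V}
\newcommand\R{\mathbb R}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\la{\lambda}
\newcommand\z{\sigma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Envelopes of Lie class $\omega=1$ systems]{Envelopes of Lie class $\omega=1$ systems and the range of the generalized Lie--B\"acklund theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compatible system of PDEs of Lie class $\omega=1$ reduces along its Cauchy characteristics to a rank 2 distribution. The generalized Lie--B\"acklund theorem identifies the symmetries of the two. We show that the non-degeneracy conditions proposed for this theorem do not suffice, and prove a version that needs no such conditions. Near a generic point, every scalar system of orders greater than 1 is the restriction of a canonical system, with $\delta\ge0$ additional independent variables, for which the theorem holds. Equivalences of marked reductions always lift to contact equivalences if and only if $\delta=0$. For any number of unknown functions we find the weakest condition on the symbols that implies the theorem.
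\end{abstract}

\maketitle

\section*{Introduction}

Let $J^k=J^k(\R^n,\R^m)$ be the space of $k$-jets, with its Cartan distribution $\CC_k$. By the theorem of Lie and B\"acklund, every symmetry of $\CC_k$ is the prolongation of a contact transformation if $m=1$, and of a point transformation if $m>1$. Those which preserve an equation $\E\subset J^k$ are its external symmetries. For broad classes of equations they exhaust the internal symmetries, that is, the symmetries of $\CC_\E=\CC_k\cap T\E$; see \cite{KLV,AKO,GK,AK}.

This is never so for systems of Lie class $\omega=1$, whose general solution depends on one function of one variable. For these, $\CC_\E$ has Cauchy characteristics $\Pi$ of rank $n-1$, and the quotient by $\Pi$ is a manifold with a rank 2 distribution $(M,\Delta)$, called the reduction \cite{K1}. The appropriate question is whether the homomorphism
\begin{equation}\label{LB}
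\Sym(\E)\to\Sym(M,\Delta)
\end{equation}
from the algebra of external symmetries is an isomorphism. For scalar systems of the second order it is, by Cartan \cite{C} for $n=2$ and by Yamaguchi \cite{Y1,Y2} for all $n$. For higher orders, Kruglikov \cite[Theorems 1 and 2]{K2} introduced three non-degeneracy conditions $(N)$, $(R_+)$, $(G)$. He stated that under them \eqref{LB} is an isomorphism and the reduction determines the system.

Both statements need correction. The system
\begin{equation}\label{ex}
\begin{aligned}
u_{xy}&=\tfrac12u_{xx}^2+\tfrac13y\,u_{xx}^3,\\
u_{yyy}&=(u_{xx}+y\,u_{xx}^2)^3u_{xxx}+\tfrac34u_{xx}^4+\tfrac35y\,u_{xx}^5
\end{aligned}
\end{equation}
satisfies the three conditions, but \eqref{LB} is not surjective for it. It arises by restricting the solutions of a system in three variables to a surface. This preserves the reduction, up to prolongation, and destroys the symmetries that move the surface.

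Our main result says that restriction is the only cause of failure. Below, a \emph{system} is an involutive system of class $\omega=1$ whose equations have orders greater than 1 (Definition \ref{def}). All objects are smooth and are considered as germs.

\begin{theorem}\label{T1}
Let $\E$ be a scalar system of order $k$ in $n$ independent variables. Near each point $a$ of an open dense subset of $\E$ (the \emph{regular} points) there is a canonical scalar system $\hat\E$ of order $k$ in $n+\delta$ variables, $\delta\ge0$, with the same reduction $(M,\Delta)$ and the following properties.
\begin{enumerate}
\item[(a)] The map $\Sym(\hat\E)\to\Sym(M,\Delta)$ is an isomorphism.
\item[(b)] In suitable contact coordinates, $\E$ is the restriction of $\hat\E$ to $x^{n+1}=\dots=x^{n+\delta}=0$.
\item[(c)] The map \eqref{LB} is injective. Its image corresponds to the symmetries of $\hat\E$ tangent to $\{x^{n+1}=\dots=x^{n+\delta}=0\}$.
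\end{enumerate}
\end{theorem}

We call $\hat\E$ the \emph{envelope} of $\E$ and $\delta$ the \emph{defect}. The contact hyperplane at $a$ projects to a hyperplane $b$ in a tangent space of $M$, and we call $(M,\Delta,b)$ the \emph{marked reduction}. It determines $\hat\E$ up to contact equivalence.

\begin{theorem}\label{T2}
At a regular point $a$ of a scalar system $\E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\delta=0$;
\item[(ii)] for every scalar system $\E'$ in $n$ variables with a regular point $a'$, each equivalence of the marked reductions is induced by a unique contact equivalence $(\E,a)\to(\E',a')$.
\end{enumerate}
If $\delta=0$, then \eqref{LB} is an isomorphism. If $\delta>0$, then for every non-zero $V\in\Sym(M,\Delta)$ there are arbitrarily small deformations of $\E$, with the same reduction, for which $V$ is not induced by a contact symmetry (at points arbitrarily close to $a$).
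\end{theorem}

The third result is a test that applies at every point and for every $m$. Let $g_j\subset S^jT^*\ot\R^m$, $T=\R^n$, be the symbols of $\E$. The space $g_k$ is spanned by a vector $Y=p^k\ot v$, where $p$ is the characteristic covector. Regarding $Y$ as a vector field on $\E$, let $h_j$ be the span of the derivatives $Y^l(p^j\ot v)$, $l\ge0$, at $a$. Consider the conditions:
\begin{enumerate}
\item[$(S_1)$] $h_j=g_j$ for $2\le j\le k-1$;
\item[$(S_2)$] if $B:T^*\ot\R^m\to\R^m$ is linear and $Y^l\bigl(B(p\ot v)\wedge v\bigr)=0$ at $a$ for all $l\ge0$, then $B(q\ot w)=q(X)w$ for some $X\in T$.
\end{enumerate}
The second one is automatic for $m=1$. Both depend only on the \emph{symbol data}: the spaces $g_j$ and the values of $(p,v)$ along the trajectory of $Y$.

\begin{theorem}\label{T3}
If $(S_1)$ and $(S_2)$ hold at $a$, then \eqref{LB} is an isomorphism. Conversely, any analytic symbol data violating one of these conditions belong to a system for which \eqref{LB} is not surjective.
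\end{theorem}

In Section \ref{S6} we give a sharp upper bound for the defect and compute it for several classes. We have the envelope only for scalar systems; for $m>1$ our result is Theorem \ref{T3}.

Several ingredients have earlier sources. Mapping $\E$ to the hyperplanes of $TM$ is the idea of Yamaguchi's reduction theorem \cite{Y2}. For $k=2$ the image is open in the projectivized annihilator of $[\Delta,\Delta]$, which is also central in \cite{DZ}. To find its substitute for $k>2$ we use Jacobian extensions of ideals in the manner of Boardman \cite{B}. The proof of Theorem \ref{T3} lowers the order of a generating function, as in \cite{KLV,AKO}. The flat models used for its converse generalize examples of \cite{K2}.

\section{Class $\omega=1$ systems and their symmetries}\label{S1}

We use jet coordinates $x^i,u_\z$, where $\z$ is an unordered list of indices, and sum over repeated indices. The Cartan forms are $\theta_\z=du_\z-u_{\z i}dx^i$, and $\theta=\theta_\emptyset$.

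\begin{dfn}\label{def}
A \emph{system} of order $k\ge2$ in $n\ge2$ variables is a submanifold $\E\subset J^k$ such that the projection $\pi_{k,1}:\E\to J^1$ is a submersion, $\CC_\E$ has rank $n+1$ and projects onto $T\R^n$, and $\CC_\E$ contains a rank $n-1$ distribution $\Pi$ of Cauchy characteristics.
\end{dfn}

Every compatible class $\omega=1$ system of orders greater than 1 has this form once it is prolonged to involution \cite[\S1.1]{K1}. Equations of lower order than $k$ are allowed. Those of the first order are excluded because they destroy the injectivity of \eqref{LB}; see \cite[\S8]{K2}.

Let $\varpi:\E\to M$ be the local quotient by $\Pi$, so that $\CC_\E=\varpi^{-1}\Delta$. The solutions of $\E$ are the preimages of those integral curves of $\Delta$ for which the preimage is a graph over $\R^n$.

Choose a frame $D_1,\dots,D_n,Y$ of $\CC_\E$ with $D_ix^l=\delta_i^l$ and $Yx^l=0$. We have $d\theta_\z(Z,Y)=Z(x^i)Yu_{\z i}$ for $Z\in\CC_\E$. Hence $Y\notin\Pi$, the distribution $\Pi$ projects isomorphically to a hyperplane $\ker p\subset T$, and $Yu_\z=p^\z v$ for $|\z|=k$, with $v\in\R^m\setminus0$. After renumbering we normalize $p_1=1$. Then $D_1,Y$ project to a frame of $\Delta$.

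The symbol $g_j$ consists of the tensors $(Wu_\z)_{|\z|=j}$, where $W\in T_a\E$ annihilates all $x^i$ and all $u_\z$ with $|\z|<j$. Put $Y_\emptyset=Y$ and $Y_{i\tau}=[D_i,Y_\tau]$ for ordered lists $\tau$. All these fields annihilate the $x^l$.

\begin{lem}\label{calc}
Let functions $f_\z$, $|\z|\le j$, satisfy $D_if_\z=f_{\z i}$ and $Yf_\z=0$ for $|\z|<j$. Then $Y_\tau f_\z=0$ if $|\z|+|\tau|<j$, and $Y_\tau f_\z=(-1)^{|\tau|}Yf_{\z\tau}$ if $|\z|+|\tau|=j$.
\end{lem}

\begin{proof}
Use induction on $|\tau|$ and $Y_{i\tau}f_\z=D_i(Y_\tau f_\z)-Y_\tau f_{\z i}$.
\end{proof}

We shall recognize systems as follows.

\begin{lem}\label{rec}
Let $N\to M$ be a submersion with $(n-1)$-dimensional fibres, $\CC_N$ the preimage of $\Delta$, and $\rho:N\to J^k$ a map with $d\rho(\CC_N)\subset\CC_k$. Assume the following open conditions: $\pi_{k,1}\circ\rho$ is a submersion; the $dx^i$ are independent on $\CC_N$; $d\rho$ is injective on $\CC_N$; the forms $\rho^*\theta_\z$, $|\z|<k$, span the annihilator of $\CC_N$. Then $\rho$ is an immersion onto a system with reduction $(M,\Delta)$.
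\end{lem}

\begin{proof}
The last condition gives $d\rho^{-1}(\CC_k)=\CC_N$, so $\ker d\rho=0$. The rest is Definition \ref{def}.
\end{proof}

From now until the end of Section \ref{S4} we take $m=1$. Let $\Delta_l$ be the module generated by brackets of length $\le l$ of sections of $\Delta$; it need not have constant rank. A covector on $M$ has \emph{depth} $k$ if it annihilates $\Delta_k$ but not $\Delta_{k+1}$.

Since $\theta$ annihilates $\Pi$, at each point it is the pull-back of a covector on $M$. This defines a map over $M$,
$$
\Phi:\E\to P=\mathbb P T^*M,
$$
which pulls the contact structure of $P$ back to $\ker\theta$. For $Z\in\CC_\E$ and $|\z|\le k-2$ we have
\begin{equation}\label{Lie}
L_Z\theta_\z=Z(x^i)\,\theta_{\z i}.
\end{equation}
The forms $\theta,\theta_1,\dots,\theta_n$ are independent on $\E$. Thus \eqref{Lie} with $Z\in\Pi$ and $\z=\emptyset$ shows that $\Phi$ is an immersion. We put $S=\Phi(\E)$ and $b=\Phi(a)$.

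By \eqref{Lie} and induction on $l$, the forms $\theta_\z$ with $|\z|\le k-l$ annihilate brackets of length $l$ of sections of $\CC_\E$. By Lemma \ref{calc}, $\theta(Y_\tau)\ne0$ for $\tau=1\dots1$ of length $k$. So \emph{all points of $S$ have depth $k$}.

\begin{prop}\label{stab}
Contact equivalences $(\E,a)\to(\E',a')$ of scalar systems correspond bijectively to those equivalences $\psi:(M,\Delta)\to(M',\Delta')$ whose lifts map $(S,b)$ onto $(S',b')$. Likewise, \eqref{LB} is injective, and its image consists of the fields whose lifts to $P$ are tangent to $S$.
\end{prop}

\begin{proof}
A contact equivalence preserves $\CC_\E$ and $\ker\theta$. So it induces such a $\psi$, and it is recovered on $\E$ as $\Psi=\Phi'^{-1}\circ\tilde\psi\circ\Phi$, where $\tilde\psi$ is the lift. As $\pi_{k,1}$ is a submersion, it is determined by $\psi$.

Conversely, given $\psi$, define $\Psi$ by this formula. The orders agree, because they equal the depths, and $\Psi$ preserves the Cartan distributions and $\ker\theta$. The fibres of $\pi_{k,1}$ are the Cauchy characteristics of $\ker\theta$. Hence $\Psi$ covers a contact transformation $f$ of $J^1$. Suppose that $\Psi$ covers the prolongation of $f$ to $J^j$, $j<k$. For $e\in\E$, the $n$-plane $d\pi_{k,j}(\CC_\E(e))$ is the plane which represents the jet $\pi_{k,j+1}(e)$. Therefore $\Psi$ covers the prolongation to $J^{j+1}$, and we conclude by induction. For vector fields apply this to their flows.
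\end{proof}

\section{An example of type $E_2+E_3$}\label{S2}

Take a function $\gamma(y)$ with $\gamma(0)=\gamma'(0)=0$, $\gamma''(0)\neq0$. Consider the system in three variables
$$
U_{xx}=\la,\quad U_{xy}=\tfrac{\la^2}2,\quad U_{yy}=U_{xz}=\tfrac{\la^3}3,\quad U_{yz}=\tfrac{\la^4}4,\quad U_{zz}=\tfrac{\la^5}5,
$$
and let $u$ and $w$ be the restrictions of $U$ and $U_z$ to $z=\gamma(y)$. Then $u_{xx}=\la$, $u_{xy}=s$, $u_{yy}=t$, where
$$
s=\tfrac12\la^2+\tfrac13\gamma'\la^3,\qquad t=\tfrac13\la^3+\tfrac12\gamma'\la^4+\tfrac15\gamma'^2\la^5+\gamma''w.
$$
We describe the resulting system $\E_\gamma$ directly. On $\R^8(x,y,u,u_x,u_y,w,\la,\alpha)$, near the origin, put $A=\la+\gamma'\la^2$ and
\begin{align*}
X_1&=\p_x+u_x\p_u+\la\p_{u_x}+s\,\p_{u_y}+\tfrac13\la^3\p_w,\\
X_2&=\p_y+u_y\p_u+s\,\p_{u_x}+t\,\p_{u_y}+(\tfrac14\la^4+\tfrac15\gamma'\la^5)\p_w,\\
E&=\p_{u_x}+A\,\p_{u_y}+\la^2\p_w.
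\end{align*}
Then $[X_1,X_2]=0$, $[\p_\la,X_1]=E$ and $[\p_\la,X_2]=AE$. Let $D_x=X_1+\alpha\p_\la$ and $D_y=X_2+A\alpha\p_\la$. Applying these fields to $\la,s,t$ gives the third derivatives of $u$ and embeds $\R^8$ into $J^3$. The image $\E_\gamma$ has Cartan distribution $\langle D_x,D_y,\p_\alpha\rangle$, with Cauchy characteristic
$$
\xi=X_2-AX_1+\alpha^2A_\la\p_\alpha.
$$
For $\gamma=\frac12y^2$ this is \eqref{ex}. The reduction is the slice $y=0$ with $\Delta=\langle D_x,\p_\alpha\rangle$, and it does not depend on $\gamma$.

\begin{prop}\label{counter}
Every $\E_\gamma$ satisfies the conditions $(N)$, $(R_+)$, $(G)$ of \cite{K2}, but \eqref{LB} is not surjective for it. The systems with $\gamma=\frac12y^2$ and $\gamma=\frac12y^2+y^3$ are not contact equivalent.
\end{prop}

\begin{proof}
The strong derived flag $\hat\nabla_1=\CC_\E$, $\hat\nabla_{i+1}=[\hat\nabla_i,\hat\nabla_i]$ is
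$$
\hat\nabla_2=\langle X_1,X_2,\p_\la,\p_\alpha\rangle,\quad \hat\nabla_3=\hat\nabla_2+\langle E\rangle,\quad \hat\nabla_4=\hat\nabla_3+\langle\p_u,[\p_\la,E]\rangle,
$$
and $\hat\nabla_5=T\E_\gamma$. So the flag of $\Delta$ has ranks $2,3,4,6,7$, and $\Delta$ is not Goursat. This is $(N)$. For these ranks and $k=3$, $n=2$, the other conditions concern the vertical part $\upsilon=\langle\p_\la,\p_\alpha\rangle$ of $\hat\nabla_2$.

Condition $(R_+)$ asks that $\Pi+\upsilon+[\Pi,\upsilon]=\hat\nabla_2$. It holds because $[\xi,\p_\la]\equiv A_\la X_1$ modulo $\upsilon$, and $A_\la\ne0$. Condition $(G)$ asks that $\hat\nabla_3$ and its iterated brackets with $\upsilon$ span $\ker\theta$. It holds because $E$, $[\p_\la,E]$, $[\p_\la,[\p_\la,E]]$ span $\langle\p_{u_x},\p_{u_y},\p_w\rangle$; their determinant equals 2.

On the slice $y=0$ let
$$
V=\la^2X_1-w\,\p_u-\tfrac13\la^3\p_{u_x}-\tfrac14\la^4\p_{u_y}-\tfrac15\la^5\p_w-2\la\alpha^2\p_\alpha .
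$$
Modulo $\p_\alpha$ we have $[D_x,V]\equiv2\la\alpha D_x$ and $[\p_\alpha,V]\equiv0$. Thus $V\in\Sym(M,\Delta)$. A contact symmetry inducing $V$ would have generating function equal to $\theta(V)=-w$ on the slice. But $w$ is not a function on $J^1$.

Finally, let $\kappa=dw-\frac13\la^3dx-(\frac14\la^4+\frac15\gamma'\la^5)dy$. One finds
$$
L_\xi\theta=\theta_y-A\theta_x,\qquad L_\xi\theta_x=L_\xi\kappa=0,\qquad L_\xi\theta_y=\gamma''\kappa.
$$
Hence the independent forms $\beta_1=\theta_y-\la\theta_x-\gamma'\kappa$, $\beta_2=\kappa-\la^2\theta_x$ and $\beta_0=\theta-y\beta_1-\gamma\beta_2$ descend to $M$. Each fibre of $S\to M$ is therefore an arc of the plane curve $(1:y:\gamma(y))$. By Proposition \ref{stab}, a contact equivalence maps fibres to fibres projectively. It cannot take a conic to an irreducible cubic.
\end{proof}

The argument in \cite[\S5]{K2} recovers $\upsilon+\Pi$ from the reduction, whereas $(G)$ uses $\upsilon$ itself. The example shows that $\upsilon$ cannot be recovered in general.

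\section{Regular points and the defect}\label{S3}

Let $\mu=\dim M$, and let $\Omega$ be the symplectic form of $T^*M$. Consider a submanifold $\Sigma\subset P$ which submerses onto $M$ with fibres of dimension $\nu-1$, and its cone $\tilde\Sigma\subset T^*M$. The \emph{Poisson rank} $r$ of $\Sigma$ is the rank of $\Omega$ on the skew-orthogonal complement $T\tilde\Sigma^\perp$. Equivalently, it is the rank of the matrix of Poisson brackets of functions defining $\tilde\Sigma$.

Since $\dim T\tilde\Sigma^\perp=\mu-\nu$, the kernel $T\tilde\Sigma\cap T\tilde\Sigma^\perp$ of $\Omega|_{T\tilde\Sigma}$ has dimension $\mu-\nu-r$. So this form has rank $2\nu+r$. It can also be written as $d(t\vartheta)$, where $\vartheta$ is the restriction to $\Sigma$ of a contact form of $P$. Hence its rank is $2l+2$, where $2l$ is the rank of $d\vartheta$ on $\ker\vartheta$, and its kernel projects isomorphically onto the Cauchy characteristic space of $\ker\vartheta$. Consequently,
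\begin{equation}\label{r2}
r=2\iff l=\nu.
\end{equation}
For $S$ we have $l=\nu=n$. Thus \emph{$S$ has Poisson rank 2}.

We look for a submanifold of Poisson rank 2 that contains $S$ and is defined by $(M,\Delta,b)$ alone. We use ideals of smooth functions on $T^*M$ that are polynomial in the fibre coordinates $\eta_1,\dots,\eta_\mu$. A vector field $W$ on $M$ gives the function $H_W(\eta)=\eta(W)$.

Let $b\in P$ have depth $k$, and let $I^0$ be generated by the $H_W$, $W\in\Delta_k$. Given $I^j=(f_1,\dots,f_s)$, let $c_j$ be the rank at $b$ of the fibre differentials of the elements of $I^j$. Define $I^{j+1}$ by adding to $I^j$
\begin{itemize}
\item the principal $4\times4$ Pfaffians of the matrix $(\{f_\alpha,f_\beta\})$, and
\item the minors of size $c_j+1$ of the matrix $(\p f_\alpha/\p\eta_i)$.
\end{itemize}
A change of generators or coordinates transforms these matrices linearly modulo $I^j$. So the $I^j$ are well defined as sheaves on $M$. They have finitely many homogeneous generators, and they are naturally associated with $\Delta$ and the integers $k$, $c_0\le c_1\le\dots$

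\begin{dfn}
A point $a\in\E$ is \emph{regular} if there is a neighbourhood of $b=\Phi(a)$ in $S$ on which all the ideals $I^j$ of $b$ vanish. Its \emph{defect} is $\delta=\mu-n-c$, where $c=\max c_j$.
\end{dfn}

\begin{prop}\label{env}
Regular points form an open dense subset of $\E$. If $a$ is regular, then near $b$ the common zero set of the $I^j$ is a submanifold $\Sigma\supset S$ of dimension $\dim S+\delta$ and Poisson rank 2. All points of $\Sigma$ near $b$ have the same depth and the same ideals as $b$.
\end{prop}

\begin{proof}
Let $O_0\subset S$ be open and non-empty. The ideal $I^0$ is common to all its points and vanishes there. Suppose that the same holds for $I^j$ on an open set $O_j$. Let $O_{j+1}\subset O_j$ be the open set where the rank $c_j$ is maximal. Then $I^{j+1}$ is common to all points of $O_{j+1}$. It vanishes there: the minors by the choice of $c_j$, the Pfaffians because $S$ has Poisson rank 2. If $c_j=c_{j-1}$, then $O_{j+1}=O_j$, since $I^j\supset I^{j-1}$. The ranks are bounded, so the sets $O_j$ stabilize. This proves density.

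Now let $a$ be regular and $I=\bigcup I^j$. Choose homogeneous $f_1,\dots,f_c\in I$ and order the fibre coordinates so that $\det\p(f_1,\dots,f_c)/\p(\eta_1,\dots,\eta_c)\ne0$ at $b$. Near a covector representing $b$, the equations $f_1=\dots=f_c=0$ define a manifold $N\supset\tilde S$, fibred over $M$ with real analytic fibres. Shrink $N$ so that each fibre is connected and meets $\tilde S$. The vector fields
$$
Z_l(f)=\det\frac{\p(f_1,\dots,f_c,f)}{\p(\eta_1,\dots,\eta_c,\eta_l)},\qquad l>c,
$$
form a frame along the fibres of $N$. They preserve $I$, because $c_j=c$ for large $j$. So each $f\in I$ vanishes to infinite order along the fibres of $N$ at the points of $\tilde S$. As $f$ is analytic on each fibre, it vanishes on $N$.

Thus $\tilde\Sigma=N$ locally. It has codimension $c$, while $\tilde S$ has codimension $\mu-n$. The Pfaffians vanish on $N$, so the Poisson rank is at most 2. Points of $\Sigma$ near $b$ have depth $k$. At such a point $\{H_X,H_W\}=\pm H_{[X,W]}\neq0$ for some $X\in\Delta$, $W\in\Delta_k$, so the Poisson rank equals 2.

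The rank of $I^j$ on $\Sigma$ is at most $c_j$, since the minors vanish. It is at least $c_j$ near $b$. One neighbourhood serves for all $j$, because the ideals increase and the $c_j$ take finitely many values. This gives the last claim, and with it the openness of the regular set.
\end{proof}

The construction is natural. An equivalence of marked reductions maps $\Sigma$ to $\Sigma'$. The flow of any $V\in\Sym(M,\Delta)$ preserves each $I^j$, so \emph{the lift of $V$ is tangent to $\Sigma$}.

\section{Proof of the main results}\label{S4}

We use the relative Darboux theorem in the following form \cite[Ch.~4, \S1]{AG}. Let $C,C'$ be submanifolds of two contact manifolds of the same dimension, transversal to the contact hyperplanes. Then a local diffeomorphism $C\to C'$ that preserves the induced hyperplane fields extends to a local contact diffeomorphism.

\begin{proof}[Proof of Theorem \ref{T1}]
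Put $\hat n=n+\delta$ and identify $\E$ with $S$. We turn $\Sigma$ into a system in $\hat n$ variables.

\emph{Step 1: first jets.} The fibres of $\Sigma\to M$ have dimension $\hat n-1$. By \eqref{r2}, the quotient $\rho_1:\Sigma\to Q$ by the Cauchy characteristics of $\ker\vartheta$ is a contact manifold of dimension $2\hat n+1$.

Along $\tilde S$ we have $T\tilde\Sigma^\perp\subset T\tilde S^\perp$, and $\Omega$ has rank 2 on both spaces. Choose a symplectic plane in the smaller one. In each space the kernel of $\Omega$ is the skew-orthogonal complement of this plane. Hence
$$
T\tilde\Sigma\cap T\tilde\Sigma^\perp\subset T\tilde S\cap T\tilde S^\perp.
$$
So along $S$ the fibres of $\rho_1$ are tangent to the fibres of $\pi_{k,1}$. Therefore $S=\rho_1^{-1}(C)$ for a submanifold $C\subset Q$ of codimension $\delta$, and $\pi_{k,1}$ factors through a submersion $C\to J^1(\R^n,\R)$. The hyperplane field induced on $C$ is the pull-back of the contact structure.

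The submanifold $\{x^{n+1}=\dots=x^{\hat n}=0\}$ of $J^1(\R^{\hat n},\R)$ has the same description. By the relative Darboux theorem, $Q$ has contact coordinates $x^i,u,u_i$, $i\le\hat n$, in which $C$ is given by these equations and $x^i,u,u_i$, $i\le n$, restrict to the original coordinates on $\E$.

\emph{Step 2: higher jets.} Let $\CC_\Sigma$ be the preimage of $\Delta$ in $\Sigma$. Since $S$ submerses onto $M$,
\begin{equation}\label{tr}
\CC_\Sigma+TS=T\Sigma,\qquad \CC_\Sigma\cap TS=\CC_\E.
\end{equation}
Thus $dx^1,\dots,dx^{\hat n}$ are independent on $\CC_\Sigma$. Extend $D_1,\dots,D_n,Y$ to a frame $D_1,\dots,D_{\hat n},Y$ of $\CC_\Sigma$ with $D_ix^l=\delta_i^l$ and $Yx^l=0$.

We construct functions $u_\z$ on $\Sigma$, $|\z|\le j$, such that $D_iu_\z=u_{\z i}$ and $Yu_\z=0$ for $|\z|<j$. Step 1 does this for $j=1$. Suppose it is done for some $j<k$. For $|\tau|=j$, the field $Y_\tau$ is a bracket of length $j+1\le k$, and the points of $\Sigma$ have depth $k$. By Lemma \ref{calc},
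$$
Yu_\tau=\pm\theta(Y_\tau)=0.
$$
Every bracket of two sections of $\CC_\Sigma$ is a multiple of $[D_1,Y]$ modulo $\CC_\Sigma$. For $|\z|=j-1$ we have $\theta_\z([D_1,Y])=-Yu_{\z1}=0$. Therefore
$$
D_iu_{\z l}-D_lu_{\z i}=\theta_\z([D_i,D_l])=0,
$$
and $u_{\tau i}=D_iu_\tau$ is well defined. This completes the induction.

We obtain a map $\rho:\Sigma\to J^k(\R^{\hat n},\R)$ with $d\rho(\CC_\Sigma)\subset\CC_k$. On $S$, the functions $u_\z$ with all indices $\le n$ are the jet coordinates of $\E$. Hence $d\rho(Y)\neq0$ at $b$. By \eqref{tr}, restriction to $TS$ identifies the annihilators of $\CC_\Sigma$ and $\CC_\E$, so the forms $\rho^*\theta_\z$ span the former. By Lemma \ref{rec}, $\hat\E=\rho(\Sigma)$ is a system with reduction $(M,\Delta)$.

\emph{Step 3: symmetries.} The system $\E$ is obtained from $\hat\E$ by setting $x^{n+1}=\dots=x^{\hat n}=0$ and forgetting the derivatives in these variables. This is (b). The map $\Phi$ of $\hat\E$ is $\rho^{-1}$, and the lifts of all symmetries of $\Delta$ are tangent to $\Sigma$. So Proposition \ref{stab} gives (a). A lift is tangent to $S=\rho_1^{-1}(C)$ exactly when the corresponding contact field on $Q$ is tangent to $C$. So the same proposition gives (c). It also shows that $\hat\E$ is determined by $\Sigma$, and hence by the marked reduction.
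\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\delta=0$, so that $S=\Sigma$. Then \eqref{LB} is an isomorphism by Theorem \ref{T1}. An equivalence of marked reductions maps $\Sigma$ to $\Sigma'\supset S'$. Since $\dim S'=\mu+n-1=\dim\Sigma'$, it maps $S$ onto $S'$. Proposition \ref{stab} gives (ii).

Let $\delta>0$. For an affine transformation $L$ of $J^0=\R^{\hat n+1}$ close to the identity, compose $\rho$ with the prolongation of $L$. Let $S_L\subset\Sigma$ be the zero set of the new functions $x^{n+1},\dots,x^{\hat n}$. Map $S_L$ to $J^k(\R^n,\R)$ by forgetting the derivatives in these variables. The open conditions of Lemma \ref{rec} hold for $L=\mathrm{id}$, hence for nearby $L$. We get a system $\E_L$ close to $\E$, with reduction $(M,\Delta)$ and $\Phi(\E_L)=S_L$. It is regular by Proposition \ref{env}.

Choose $L$ to fix the image of $b$ in $J^0$ but not the subspace $\{x^{n+1}=\dots=x^{\hat n}=0\}$. Then $S_L$ and $S$ are different germs at $b$. By Proposition \ref{stab}, the identity of $(M,\Delta,b)$ is not induced by a contact equivalence $\E\to\E_L$. So (ii) fails.

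Finally, let $V\ne0$. The contact field on $Q$ corresponding to $V$ has a non-zero generating function. So at some points $b'\in\Sigma$, arbitrarily close to $b$, the lift of $V$ has a non-zero projection $\zeta$ to $TJ^0$. Choose $L$ close to the identity so that $b'\in S_L$ and $dL(\zeta)$ is not tangent to the above subspace. Then the lift of $V$ is not tangent to $S_L$ at $b'$, and Proposition \ref{stab} applies again.
\end{proof}

\section{Application I: a criterion in terms of symbols}\label{S5}

In this section $m$ is arbitrary. Let $\V\subset T\E$ be the pointwise span of the Lie algebra generated by the fields $Y_\tau$, $|\tau|\le k-2$. By Lemma \ref{calc}, $\V\subset\ker d\pi_{k,1}$. Denote by $\varepsilon$ the codimension of this inclusion at $a$.

\begin{lem}\label{eps}
We have $h_j\subset g_j$ for $2\le j<k$, and $\varepsilon\le\sum_{j=2}^{k-1}\dim(g_j/h_j)$.
\end{lem}

\begin{proof}
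Let $\tau=1\dots1$ have length $k-j$. By Lemma \ref{calc}, $Y_\tau$ annihilates the coordinates on $J^{j-1}$, and $Y_\tau u_\z=\pm p^\z v$ for $|\z|=j$. The field $Y$ annihilates the coordinates on $J^j$. Hence $\ad_Y^lY_\tau$ annihilates those on $J^{j-1}$, and its component in $g_j$ is $\pm Y^l(p^j\ot v)$. Together with $Y$, these fields span a subspace of $\V$ of dimension at least $1+\sum\dim h_j$. The dimension of $\ker d\pi_{k,1}$ is $1+\sum\dim g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, direct part]
We use only $\varepsilon=0$ and $(S_2)$. Both say that a rank is maximal, so they hold near $a$. An external symmetry in the kernel of \eqref{LB} has zero generating function, so \eqref{LB} is injective.

Let $W$ be a lift to $\E$ of a symmetry of $\Delta$. It preserves $\CC_\E$. Put $\phi_\z=\theta_\z(W)$ for $|\z|<k$, and $\phi=\phi_\emptyset$. For $Z\in\CC_\E$, the equation $\theta_\z([Z,W])=0$ reads
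\begin{equation}\label{sym}
Z\phi_\z=Z(x^i)\,W(u_{\z i})-W(x^i)\,Z(u_{\z i}).
\end{equation}
For $|\z|\le k-2$ this gives $D_i\phi_\z=\phi_{\z i}$ and $Y\phi_\z=0$. For $|\z|=k-1$ it gives $Y\phi_\z=-e\,p^\z v$, where $e=p_iW(x^i)$. By Lemma \ref{calc}, $\V$ annihilates $\phi$. As $\varepsilon=0$, $\phi$ is a function on $J^1$.

Let $B:T^*\ot\R^m\to\R^m$ be the derivative of $\phi$ along the fibres of $J^1\to J^0$. Take $\tau=1\dots1$ of length $k-1$. Compute $Y_\tau\phi$ by Lemma \ref{calc}, once for the functions $u_\z$ and once for the $\phi_\z$. The result is
$$
B(p\ot v)=-e\,v.
$$
Since $B$ is constant along $Y$, condition $(S_2)$ yields
$$
\p\phi^\alpha/\p u^\beta_i=-X^i\delta^\alpha_\beta,\qquad p_iX^i=e,
$$
for some functions $X^i$ on $J^1$. If $m=1$, then $\phi$ generates a contact field $\hat V$ with $\hat Vx^i=X^i$. If $m>1$, then $X^i=-\p\phi^\alpha/\p u_i^\alpha$ (no sum) does not depend on the $u^\beta_l$ with $\beta\ne\alpha$. As $\alpha$ is arbitrary, $X^i=X^i(x,u)$, and $\phi$ generates a point field $\hat V$.

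Because $p_iX^i=p_iW(x^i)$, we can add a section of $\Pi$ to $W$ so that $Wx^i=X^i$. Then also $Wu=\hat Vu$. Equation \eqref{sym} with $Z=D_l$ is the prolongation formula
$$
Wu_{\z l}=D_l(Wu_\z)-u_{\z i}D_l(Wx^i).
$$
By induction on $|\z|$, $W$ is the restriction to $\E$ of the prolongation of $\hat V$. So \eqref{LB} is surjective.
\end{proof}

For the converse we write $u_{(j)}$ for the tensor $(u_\z)_{|\z|=j}$, and $\iota_i$ for contraction with $\p_{x^i}$. Analytic symbol data consist of:
\begin{itemize}
\item subspaces $g_j\subset S^jT^*\ot\R^m$, $j<k$, with $g_0,g_1$ the full spaces and $\iota_ig_j\subset g_{j-1}$;
\item an analytic curve $(p(\la),v(\la))$ with $p_1=1$, $v\ne0$ and $p^j\ot v\in g_j$.
\end{itemize}
Here $h_j$ is the span of the curve $p^j\ot v$. The \emph{flat model} of these data is
$$
u_{(j)}\in g_j\quad(j<k),\qquad u_{(k)}=\int_0^\la p^k\ot v\,d\la .
$$
In the coordinates $x,u_{(0)},\dots,u_{(k-1)},\la$ its Cartan distribution is spanned by $Y=\p_\la$ and the commuting fields $D_i$ with $D_iu_{(j)}=\iota_iu_{(j+1)}$, $D_i\la=0$. We have $[Y,D_i]=p_i[Y,D_1]$, so the fields $D_i-p_iD_1$ are Cauchy characteristics. Thus the flat model is a system with the given data.

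\begin{proof}[Proof of Theorem \ref{T3}, converse part]
It suffices to find a symmetry $W$ of $\CC_\E$ on the flat model such that $\theta(W)$ is not the generating function of an external symmetry.

If $(S_1)$ fails, take the largest $j<k$ with $h_j\ne g_j$, and a non-zero $\ell\in g_j^*$ vanishing on $h_j$. Then $u_{(j+1)}\in h_{j+1}$ and $\iota_ih_{j+1}\subset h_j$. So $\ell(u_{(j)})$ is annihilated by $Y$ and all $D_i$. The field $W=\ell(u_{(j)})\,\p_{u^1}$ is a symmetry, and $\theta(W)$ is not a function on $J^1$.

If $(S_1)$ holds and $(S_2)$ fails, take $B$ with $B(p\ot v)=e(\la)v$ which is not of the form $q\ot w\mapsto q(X)w$. Contraction with $B$ gives maps $\iota_B:S^{l+1}T^*\ot\R^m\to S^lT^*\ot\R^m$ taking $h_{l+1}$ into $h_l$. Define a field $W_B$ by
\begin{equation}\label{WB}
W_Bx=W_B\la=0,\qquad W_Bu_{(l)}=\iota_Bu_{(l+1)}\quad(l<k).
\end{equation}
The right-hand sides lie in $g_l$ by $(S_1)$. The field $W_B$ commutes with the $D_i$, and $[Y,W_B]=e[Y,D_1]$. So $W=W_B-eD_1$ is a symmetry. The function $\theta(W)=B(u_{(1)})$ does not generate a point field.
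\end{proof}

On the plane, a scalar system with $Yp\ne0$ has $h_j=S^jT^*$ and so satisfies $(S_1)$. This covers the systems $\E_k$ and $\mathcal F_k$ of \cite[\S6]{K2}, so the use of the Lie--B\"acklund theorem there remains valid. In \cite[\S8]{K2}, the computed examples $3E_3+3E_2$ and $9E_3$ are flat models. The first satisfies $(S_1)$ and the second does not, which explains their different behaviour.

\section{Application II: calculation of the defect}\label{S6}

We return to $m=1$. Let $\nabla_1=\Delta$, $\nabla_{i+1}=[\nabla_i,\nabla_i]$ be the strong derived flag.

\begin{theorem}\label{T4}
At a regular point of a scalar system,
\begin{equation}\label{bound}
\delta\le\varepsilon\le\sum_{j=2}^{k-1}\dim(g_j/h_j).
\end{equation}
Both inequalities are equalities for flat models. If $\nabla_k$ has constant rank $k+1$, then every point is regular and
$$
\delta=\sum_{j=2}^{k-1}(\dim g_j-1).
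$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{calc} on $\Sigma$. The fields $Y_\tau$, $|\tau|\le k-2$, annihilate all coordinates on $Q$. Hence $\V$ is tangent to the fibres of $S\to C$, which have codimension $\delta$ in the fibres of $\pi_{k,1}$. With Lemma \ref{eps} this proves \eqref{bound}.

Consider a flat model. Let $B\in S^jT$, $2\le j<k$, vanish on $h_j$, so that $\iota_Bu_{(k)}=0$. Modify \eqref{WB} by putting $W_Bu_{(l)}=\iota_Bu_{(l+j)}$ for $l+j<k$, and $W_Bu_{(l)}=0$ otherwise. This field commutes with $Y$ and the $D_i$, and $\theta(W_B)=B(u_{(j)})$. By Theorem \ref{T1}(a), this function is the restriction of a generating function on $Q$, so it factors through $C$. Together with $x^i,u,u_i$ we get $2n+1+\sum\dim(g_j/h_j)$ independent functions on $C$. Since $\dim C=2n+1+\delta$, equality holds throughout \eqref{bound}.

Now let $\nabla_k$ have rank $k+1$. By Lemma \ref{calc}, the fields $D_1$ and $\ad_{D_1}^lY$, $0\le l<k$, are independent modulo $\Pi$. So $\Delta_k=\nabla_k$, and $\Delta_{k-1}$ has codimension at most one in it at each point. For $\eta$ annihilating $\nabla_k$, the skew form $\eta([\cdot,\cdot])$ on $\nabla_k$ vanishes on $\Delta_{k-1}$. Its rank is therefore at most 2. Thus the Pfaffians and the minors vanish on the annihilator of $\nabla_k$, whose ideal is $I^0$. Hence $I^j=I^0$ for all $j$, and $c=k+1$. It remains to substitute
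$$
\mu=\dim\E-n+1=n+3+\sum_{j=2}^{k-1}\dim g_j
$$
into $\delta=\mu-n-c$.
\end{proof}

The last formula applies whenever $\Delta$ is Goursat. It also applies to all second order systems and gives $\delta=0$, in agreement with Cartan and Yamaguchi.

For $k=3$ it applies when $Yp\equiv0$. Indeed, $[Y,Y_1]$ then annihilates the coordinates on $J^2$. So it is a multiple of $Y$, and $\nabla_3$ has rank 4. This settles the third order systems on the plane:
\begin{itemize}
\item type $3E_3$ has $\delta=0$ where $Yp\ne0$, and $\delta=2$ where $Yp\equiv0$;
\item type $E_2+E_3$ always has $\delta=1$, since $\dim g_2=2$ forces $Yp\equiv0$.
\end{itemize}
So the failure in Section \ref{S2} is typical: no system of type $E_2+E_3$ has property (ii) of Theorem \ref{T2}.

We finish with a system that has $\delta=0$ although $(S_1)$ fails. It shows that Theorem \ref{T2} reaches beyond any criterion in terms of symbols. Put $A=\la+y\la^3$ and write $\{f\}=\int_0^\la f\,d\la$. On the space with coordinates $x,y$, $u_\z$ ($|\z|\le2$), $w=(w_1,w_2,w_3)$ and $\la$, let $X_1,X_2$ be the total derivatives in $x,y$ defined by $X_i\la=0$ and
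\begin{gather*}
u_{xxx}=\la,\quad u_{xxy}=\{A\},\quad u_{xyy}=\{A^2\}+w_1,\quad u_{yyy}=\{A^3\}+3w_2,\\
X_1w=(\{\la^3\},\{\la^3A\},\{\la^6\}),\qquad X_2w=(\{\la^3A\},\{\la^3A^2\}+w_3,\{\la^6A\}).
\end{gather*}
Then $[X_1,X_2]=0$, $[\p_\la,X_1]=E$ and $[\p_\la,X_2]=AE$, where
$$
E=\p_{u_{xx}}+A\,\p_{u_{xy}}+A^2\p_{u_{yy}}+\la^3\p_{w_1}+\la^3A\,\p_{w_2}+\la^6\p_{w_3}.
$$
Adjoin coordinates $\la_1,\la_2$, and let $Y=\p_{\la_2}$,
$$
D_x=X_1+\la_1\p_\la+\la_2\p_{\la_1},\qquad D_y=X_2+A\la_1\p_\la+D_x(A\la_1)\p_{\la_1}.
$$
The pairwise brackets of these three fields are multiples of $\p_{\la_1}$, so their span has a Cauchy characteristic. The third derivatives of $u$ determine $\la,w_1,w_2$, the fourth determine $\la_1,w_3$, and the fifth determine $\la_2$. We obtain a system of order 5, in which $g_2,g_3,g_4$ have dimensions $3,3,2$.

Here $p=(1,A)$ and $Yp\equiv0$, so the right-hand side of \eqref{bound} equals 5. On the other hand, $Y_1=-\p_{\la_1}$, $Y_{11}=\p_\la$ and $Y_{111}=-E$. The six coefficients of $E$ are linearly independent polynomials in $\la$. Hence the fields $\ad_{\p_\la}^lE$ span the remaining six directions in the fibres of $\pi_{5,1}$. Thus $\varepsilon=\delta=0$, and \eqref{LB} is an isomorphism.

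\end{document}
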